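\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}

\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\size}{\operatorname{size}}
\newcommand{\vars}{\operatorname{var}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\walk}[1]{\rightsquigarrow_{#1}}
\newcommand{\FF}[1]{\mathbf F_{#1}}
\newcommand{\ACK}{\textsf{ACKERMANN}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\begin{document}
\title[Bisimulation of First-Order Grammars by Counting Levels]
{Bisimulation Equivalence of First-Order Grammars is in \ACK:
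A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jan\v{c}ar and Schmitz (2019) proved that bisimilarity of first-order
grammars is \ACK-complete. Their upper bound combines an earlier
analysis of the lengths of bisimulation plays, an algorithm that
computes bases of non-equivalent terms, and a length function theorem
for ordinals. We give a short self-contained proof, in which these
three ingredients give way to counting the equivalence levels of small
pairs of terms. We also recover their parameterised bounds, with the
index lowered by one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Two processes are \emph{bisimilar} if each can answer every move of the
other with an equally labelled move, and go on doing so forever. This
is hard to check for recursive programs, because equivalent programs
may use their stacks quite differently. Consider for instance the rules
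\begin{align*}
 A(x)&\step{\mathit{in}}A(B(B(x)))\,,& A(x)&\step{\mathit{end}}x\,,&
 B(x)&\step{\mathit{out}}x\,,\\
 C(x)&\step{\mathit{in}}C(D(x))\,,& C(x)&\step{\mathit{end}}x\,,&
 D(x)&\step{\mathit{out}}B(x)\,.
\end{align*}
The terms $A(x)$ and $C(x)$ are bisimilar, as both read a batch of
inputs and then produce twice as many outputs. Yet the heights of their
stacks drift arbitrarily far apart.

S\'enizergues~\cite{sen05} showed that bisimilarity is nevertheless
decidable for pushdown automata with deterministic silent steps,
extending his solution to the equivalence problem for deterministic
pushdown automata~\cite{sen01}. Jan\v{c}ar~\cite{jan14,jan21} later
gave simpler proofs in the equivalent formalism of \emph{first-order
grammars}, which are sets of rules like the ones above.

\paragraph{Computational Complexity}
The problem is \ACK-hard~\cite{janhard}. Without silent steps it was
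first shown non-elementary~\cite{bgkm13}, and then \ACK-hard as
well~\cite{zylx20}. The matching upper bound is due to Jan\v{c}ar and
Schmitz~\cite{js19}, and its only proof known to us has three stages.
\begin{enumerate}
\item The \emph{equivalence level} of two non-bisimilar terms, i.e.,
 the number of rounds for which they look alike, is bounded by a
 quadratic function of their size~\cite[Thm.~7]{jan21}. This takes up
 most of~\cite{jan21}, and requires accounting for the length of every
 part of a suitably rebalanced play. One coefficient depends on a
 finite \emph{basis} of non-bisimilar pairs.
\item An algorithm builds this basis, testing equivalence up to a bound
 that it revises as it goes~\cite[Sec.~4]{js19}.
\item The runs of this algorithm are ranked by ordinals and bounded
 through the length function theorem
 of~\cite{sch14}; see~\cite[Sec.~5]{js19}.
\end{enumerate}

\paragraph{Contributions}
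We prove the upper bound of~\cite[Thm.~9]{js19} from scratch, including
its parameterised form; see Table~\ref{tab-cmplx}. The decision
procedure simply plays the bisimulation game for an explicitly given
number of rounds.

\begin{table}[tbp]
\caption{Upper bounds for bisimilarity. The parameter $n$ is defined
in~\eqref{eq-cst}.}\label{tab-cmplx}
\centering
\begin{tabular}{lcc}
\toprule
Model & In \cite{js19} & Here\\
\midrule
first-order grammars & \ACK & \ACK\\
first-order grammars, $n$ fixed & $\FF{n+4}$ & $\FF{n+3}$\\
real-time pushdown systems, $|Q|$ states & $\FF{|Q|+4}$ & $\FF{|Q|+3}$\\
\bottomrule
\end{tabular}
\end{table}

The proof rests on a trivial observation: there are few small pairs of
terms, so they have few distinct equivalence levels. We use it twice.
\begin{itemize}
\item The levels of small pairs must leave long gaps. By iterating the
 pigeonhole principle, we find a \emph{ladder} of nested gaps
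 (Lemma~\ref{lem-ladder}). This replaces stages (2) and~(3).
\item Given a ladder, if some pair has level~$k$, then \emph{every}
 number up to $k$ is the level of a pair that is not much larger
 (Proposition~\ref{prop-fill}). Hence $k$ is less than the number of
 such pairs. This replaces the accounting of stage~(1): we only bound
 the sizes of terms, and never add up the lengths of plays.
\end{itemize}

Several ideas are inherited, although we reprove all that we use.
Variable elimination (Lemmata~\ref{lem-elim} and~\ref{lem-chain}) and
balancing (Lemma~\ref{lem-bal}) originate with
S\'enizergues~\cite{sen01,sen05}, see also Stirling~\cite{sti01}, and we
take them in the form given by Jan\v{c}ar~\cite{jan14,jan21}. Also due
to Jan\v{c}ar are the delay before switching sides in
Lemma~\ref{lem-next}, the idea of following the path through the pivots
above a fixed subterm, and the use of a counterexample of least level.
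Our count of pairs is a quantitative form of the search for a repeated
pair in~\cite{jan14}. Iterated pigeonhole arguments are standard in
combinatorics, e.g., in the strong regularity lemma~\cite{afks00}. What
is new is the reduction of the theorem to the two statements above.

\section{First-Order Grammars}\label{sec-fog}

\subsection{Regular Terms}
Fix a finite set $\N$ of ranked \emph{nonterminals} and variables
$x_1,x_2,\dots$. A \emph{term} is a finite or infinite tree over these
symbols with finitely many distinct subterms; it is presented by a
finite graph. The \emph{arguments} of $A(T_1,\dots,T_r)$ are
$T_1,\dots,T_r$. For a list of terms, $\size(T_1,\dots,T_p)$ is the
number of distinct subterms, and $\vars(T_1,\dots,T_p)$ the set of
variables, occurring in the list. We write $E\sigma$ for the result of
applying a substitution $\sigma$ to~$E$, and $[x/H]$ for the
substitution that only replaces $x$ by~$H$.

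\subsection{Grammars}
A \emph{first-order grammar} $\G=(\N,\Sigma,\R)$ has a finite set
$\Sigma$ of actions and a finite set $\R$ of rules
$A(x_1,\dots,x_r)\step aE$, where $a\in\Sigma$ and $E$ is a finite term
with variables among $x_1,\dots,x_r$. Such a rule induces the
\emph{transitions} $A(x_1,\dots,x_r)\sigma\step aE\sigma$ for
all~$\sigma$. Variables have no transitions. A \emph{path} is a
sequence of consecutive transitions, and \emph{reachable} always refers
to paths.

\paragraph{Grammatical Constants}
Let $m$ be the largest arity, and $b\geq1$ the largest size of a
right-hand side ($b=1$ if there is none). Let $d\geq 1$ be least such
that, whenever $x_i$ is reachable from $A(x_1,\dots,x_r)$, it is
reachable in fewer than $d$ transitions. A shortest such path enters a
right-hand side and then descends one of its branches, through at most
$b$ shorter paths of the same kind. As at most $m|\N|$ shortest lengths
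are involved, $d\leq1+(b+1)^{m|\N|}$. Put
\begin{equation}\label{eq-cst}
 n=m^d\,,\qquad h=m+1+db\,,\qquad c=(n+4)h^2+|\N|\,.
\end{equation}
These numbers are computable in elementary time, and $n$ is the
parameter of~\cite{js19}.

\paragraph{Walks}
A \emph{walk} is a sequence of moves, each of which either follows a
transition or passes from a term to one of its arguments. Its
\emph{cost} is its number of transitions. We write $T\walk jT'$ if some
walk of cost at most $j$ leads from $T$ to~$T'$. Two facts will be used
throughout.
\begin{description}
\item[Growth] A transition creates at most $b$ new subterms, and
 passing to an argument creates none. So walks of total cost $j$
 increase the size of a list of terms by at most~$jb$. They introduce
 no variables.
\item[Lifting] If $E$ is not a variable, the moves from $E\tau$ are the
 images under $\tau$ of the moves from~$E$. So a walk from
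 $A(x_1,\dots,x_r)\tau$ that never moves to any of
 $x_1\tau,\dots,x_r\tau$ is the image of a walk from
 $A(x_1,\dots,x_r)$ that visits no variable.
\end{description}

\section{Bisimulation Equivalence}\label{sec-bisim}

\subsection{Equivalence Levels}
Let $\sim_0$ relate all terms. Let $T\sim_{k+1}U$ if either $T$ and $U$
are the same variable, or neither is a variable and every transition of
one is matched by an equally labelled transition of the other, with
targets related by~$\sim_k$. Thus, as in~\cite{js19}, a variable
behaves as if it had an action of its own. The $\sim_k$ form a
descending chain of equivalence relations. Since branching is finite,
their intersection is \emph{bisimilarity}~$\sim$. The \emph{level} of a
pair is
\[
 \el(T,U)=\sup\{k\mid T\sim_kU\}\in\mathbb N\cup\{\omega\}\,.
\]

\begin{problem}[Bisimulation]\leavevmode
\begin{description}
\item[input] A first-order grammar $\G$ and two terms $T,U$.
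\item[question] Does $T\sim U$ hold?
\end{description}
\end{problem}

\begin{lemma}\label{lem-basic}\leavevmode
\begin{enumerate}
\item[(a)] If $\el(T,T')>\el(T,U)$, then $\el(T',U)=\el(T,U)$.
\item[(b)] If $T\sim_kU$ and $T\step wT'$ with $|w|\leq k$, then
 $U\step wU'$ for some $U'\sim_{k-|w|}T'$.
\item[(c)] If $0<\el(T,U)<\omega$, there are transitions $T\step aT'$
 and $U\step aU'$ with $\el(T',U')=\el(T,U)-1$.
\item[(d)] $\el(E\sigma,F\sigma)\geq\el(E,F)$.
\item[(e)] If $x\sigma\sim_kx\sigma'$ for every variable $x$ reachable
 from $E$, then $E\sigma\sim_kE\sigma'$, and even
 $E\sigma\sim_{k+1}E\sigma'$ if $E$ is not a variable.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~(a) is transitivity, and (b) is an induction on~$|w|$. For~(c),
let $k=\el(T,U)$, take a transition with no match in $\sim_k$, and
match it in~$\sim_{k-1}$. For~(d), lifting and induction on $k$ show
that $E\sim_kF$ implies $E\sigma\sim_kF\sigma$. In~(e), the second
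claim for $k$ follows from the first, applied to the successors of~$E$.
The first claim is trivial if $k=0$ or $E$ is a variable, and otherwise
follows from the second claim for $k-1$.
\end{proof}

By~(c), a pair $(T_0,U_0)$ of finite level $\ell$ starts an
\emph{optimal play}: two paths $T_0\to\cdots\to T_\ell$ and
$U_0\to\cdots\to U_\ell$ with $\el(T_t,U_t)=\ell-t$ for all~$t$.

If a substitution raises the level of a pair, then it approximately
satisfies an equation, which can be solved for one variable
(cf.~\cite[Lem.~4]{jan21}).

\begin{lemma}\label{lem-elim}
Let $e=\el(E,F)<\ell=\el(E\sigma,F\sigma)<\omega$. Then there are
$x\in\vars(E,F)$ and a term $H$ such that
$x\sigma\sim_{\ell-e}H\sigma$,
$\vars(H)\subseteq\vars(E,F)\setminus\{x\}$, and
$\size(H)\leq\size(E,F)+eb$.
\end{lemma}
\begin{proof}
We build paths from $E_0=E$ and $F_0=F$ such that
$E_i\nsim_{e+1-i}F_i$ and $E_i\sigma\sim_{\ell-i}F_i\sigma$. The first
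condition forces $i\leq e$. If neither $E_i$ nor $F_i$ is a variable,
then one of them, say $E_i$, has a transition to some $E_{i+1}$ with no
match in~$\sim_{e-i}$. But $F_i\sigma$ matches
$E_i\sigma\to E_{i+1}\sigma$ in $\sim_{\ell-i-1}$, and lifting this
match gives~$F_{i+1}$. We thus end with a variable $x$ and a term
$K\neq x$ such that $x\sigma\sim_{\ell-e}K\sigma$ and
$\size(K)\leq\size(E,F)+eb$.

If $K$ is a variable, take $H=K$. Otherwise, obtain $H$ from the graph
of $K$ by redirecting all arcs that enter $x$ to the root. Then
$H=K[x/H]$, $x\notin\vars(H)$, and $\size(H)\leq\size(K)$. If
$x\sigma\sim_jH\sigma$ with $j<\ell-e$, then
Lemma~\ref{lem-basic}(e) gives
\[
 x\sigma\sim_{j+1}K\sigma\sim_{j+1}K[x/H]\sigma=H\sigma\,.
\]
By induction on $j$, we get $x\sigma\sim_{\ell-e}H\sigma$.
\end{proof}

\subsection{Ladders}
Our main object is the set of finite levels of small pairs,
\[
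 \Lev(z)=\{\el(T,U)\mid \size(T,U)\leq z,\ T\nsim U\}\,.
\]
By Lemma~\ref{lem-basic}(d), permuting variables preserves levels. Up
to such a permutation, a pair of size at most $z$ is given by a graph
on $z$ nodes labelled in $\N\cup\{x_1,\dots,x_z\}$, with two roots.
There are at most $((|\N|+z)z^m)^zz^2$ of these. For $z=s^2$ and
$s\geq c$, this is at most $z^{(m+2)z+2}<2^{z^3}$, so that
\begin{equation}\label{eq-count}
 |\Lev(s^2)|<g(s)\quad\text{for all $s\geq c$, where }g(s)=2^{s^6}.
\end{equation}

A \emph{ladder} is a sequence of integers $s_0,\dots,s_r$ with
$s_0\geq c$ and $s_{i+1}\geq2s_i$. It is \emph{clear below $k$} if
\[
 \Lev(s_i^2)\cap[s_{i+1}/2,\,k)=\emptyset\qquad\text{for all }i<r\,.
\]
In words, a pair of size at most $s_i^2$ whose level is below $k$
actually has a level below $s_{i+1}/2$. Each rung of a clear ladder
allows us to eliminate one variable.

\begin{lemma}\label{lem-chain}
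Let $s_0,\dots,s_{r+1}$ be a ladder clear below $k$, and $\sigma$ a
substitution. There is no sequence of pairs $(E_t,F_t)$, indexed by
$s_0\leq t\leq s_{r+1}$ and using at most $r$ variables altogether,
such that $\size(E_t,F_t)\leq s_0t$ and the levels
$\el(E_t\sigma,F_t\sigma)$ are below $k$ and strictly decreasing.
\end{lemma}
\begin{proof}
We use induction on~$r$. Suppose there is such a sequence, let $(E,F)$
be its first pair, and put $e=\el(E,F)$ and
$\ell=\el(E\sigma,F\sigma)$. Then $e\leq\ell<k$ and
$\size(E,F)\leq s_0^2$. As the ladder is clear and the levels decrease,
\[
 e<s_1/2\leq s_1-s_0\leq\ell\,.
\]
So Lemma~\ref{lem-elim} provides a variable $x\in\vars(E,F)$ and a
term~$H$. For $r=0$, this is already a contradiction.

Otherwise, consider the pairs $(E_t[x/H],F_t[x/H])$ for $t\geq s_1$.
They use at most $r-1$ variables, and have size at most
$s_0t+s_0^2+eb\leq2s_0t\leq s_1t$. By Lemma~\ref{lem-basic}(e),
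$E_t[x/H]\sigma\sim_{\ell-e}E_t\sigma$, and likewise for~$F_t$. Since
\[
 \el(E_t\sigma,F_t\sigma)\leq\ell-(s_1-s_0)<\ell-e\,,
\]
Lemma~\ref{lem-basic}(a) shows that their levels under $\sigma$ are
unchanged. This contradicts the induction hypothesis for the ladder
$s_1,\dots,s_{r+1}$.
\end{proof}

\section{Finding Small Pairs at Every Level}\label{sec-fill}

An optimal play visits every level below its initial one, but its terms
may grow all the while. In this section we keep them small, by
repeatedly restarting the play from pairs whose two sides are built
from a single term.

\subsection{Balancing}
A pair is \emph{anchored} at a term $W$, its \emph{pivot}, if it has
the form $(E\tau,U)$, where
\begin{itemize}
\item $E$ is a finite term of size at most $h$ with variables among
 $x_1,\dots,x_m$, and
\item each of $U,x_1\tau,\dots,x_m\tau$ is reachable from $W$ in at
 most $d$ transitions.
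\end{itemize}
Such a pair only uses variables of $W$, and its size is at most
\begin{equation}\label{eq-anch}
 \size(W)+(m+1)db+h\leq\size(W)+h^2\,.
\end{equation}

Consider an optimal play $(T_t,U_t)_{0\leq t\leq\ell}$ and a time
$t\leq\ell-d$. The left side \emph{sinks} at $t$ if one of
$T_{t+1},\dots,T_{t+d}$ is an argument of $T_t$, and similarly for the
right side. If the left side sinks at all times in $[u,v)$, then
\begin{equation}\label{eq-sink}
 T_u\walk dT_v\,.
\end{equation}
Indeed, we can jump from argument to argument at no cost until the next
jump would pass~$v$, and then follow the play. A side that does not
sink can instead be rebuilt from the other side.

\begin{lemma}\label{lem-bal}
If the left side does not sink at $t$, then some pair anchored at $U_t$
has level $\ell-t-d$. The same holds for the right side, with
pivot~$T_t$.
\end{lemma}
\begin{proof}
Write $T_t=A(x_1,\dots,x_r)\rho$. By lifting, $T_{t+d}=E\rho$ for some
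$E$ reachable from $A(x_1,\dots,x_r)$ in $d$ transitions, so $E$ is
finite and $\size(E)\leq h$. Let $i\leq m$. If $x_i$ is reachable
from~$E$, then it is reachable from $A(x_1,\dots,x_r)$, and thus $T_t$
reaches $x_i\rho$ in fewer than $d$ transitions. By
Lemma~\ref{lem-basic}(b), $U_t$ reaches in as many transitions a term
$x_i\tau$ with $x_i\tau\sim_{\ell-t-d+1}x_i\rho$. For the other $i$,
put $x_i\tau=U_t$. Then $E\tau\sim_{\ell-t-d+1}T_{t+d}$ by
Lemma~\ref{lem-basic}(e), and $(E\tau,U_{t+d})$ has level $\ell-t-d$ by
Lemma~\ref{lem-basic}(a).
\end{proof}

The next lemma leads from one anchored pair to another. Its point is
that the new pivot owes nothing to the artificial top~$E$.

\begin{lemma}\label{lem-next}
Let $(T,U)$ have finite level $\ell$, where $T=E\tau$ and $E$ is finite
of size at most~$h$. Let $L=\Lev(\size(T,U)+3h^2)$. Then either
$[0,\ell]\subseteq L$, or there are $\ell'<\ell$ and a term $W$ such
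that
\begin{enumerate}
\item $[\ell',\ell]\subseteq L$, and some pair anchored at $W$ has
 level $\ell'$;
\item $U\walk{(h+1)d}W$, or $x\tau\walk dW$ for some $x\in\vars(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal play from $(T,U)$. Call a time $t\leq\ell-d$
\emph{eligible} if the left side does not sink at $t$, or if $t\geq hd$
and the right side does not sink at~$t$. Let $t$ be the first eligible
time, or $t=\max\{0,\ell-d+1\}$ if there is none. The left side sinks
throughout $[0,t)$ and the right side throughout $[hd,t)$, so
\eqref{eq-sink} gives
\begin{equation}\label{eq-close}
 T\walk dT_u\quad\text{and}\quad U\walk{(h+1)d}U_u
 \qquad\text{for all }u\leq t\,.
\end{equation}
Allowing $d$ more transitions on each side, all the pairs of the play
up to time $t+d$ have size at most
$\size(T,U)+(h+4)db\leq\size(T,U)+3h^2$. Their levels are therefore
in~$L$. If no time is eligible, these levels make up $[0,\ell]$.

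Otherwise, let $\ell'=\ell-t-d$. If the left side does not sink at $t$,
take $W=U_t$ and conclude by Lemma~\ref{lem-bal} and~\eqref{eq-close}.
In the remaining case, $t\geq hd$, the left side sinks throughout
$[0,t]$, and Lemma~\ref{lem-bal} applies with $W=T_t$. Starting from
$T_0=E\tau$, the successive jumps to arguments descend a branch of $E$
and take at most $d$ time units each. As $E$ has height less than $h$,
they arrive at $T_u=x\tau$ for some $x\in\vars(E)$ and $u<hd$. Then
$x\tau\walk dW$ by~\eqref{eq-sink}.
\end{proof}

\subsection{Bounding the Pivots}
We now iterate Lemma~\ref{lem-next}. If the pivots grew for too long,
the anchored pairs would form a sequence forbidden by
Lemma~\ref{lem-chain}.

\begin{proposition}\label{prop-fill}
Let $(T,U)$ have finite level $k$, and let $s_0,\dots,s_{n+1}$ be a
ladder clear below~$k$. Then
$[0,k]\subseteq\Lev(\size(T,U)+c\,s_{n+1})$.
\end{proposition}
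\begin{proof}
Write $s=s_{n+1}$. Apply Lemma~\ref{lem-next} to $(T,U)$ with $E=x_1$,
and then to each anchored pair it returns, until its first alternative
holds. This yields pairs $P_1,\dots,P_p$, anchored at $W_1,\dots,W_p$,
whose levels are below $k$ and strictly decreasing. Moreover,
$[0,k]\subseteq\Lev(z+3h^2)$, where $z$ is the largest size among
$(T,U),P_1,\dots,P_p$. By item~(2) of that lemma, a single walk starts
from $T$ or $U$ and visits $W_1,\dots,W_p$ in turn, at a cost of at
most $(h+2)d$ per leg. Each leg thus creates at most
$(h+2)db\leq2h^2$ subterms.

Let $S$ be the set of subterms of $T$ and~$U$. Fix $j\leq p$ and stop
the walk at~$W_j$. Let $V$ be its last term in $S$, and
$W_{q+1},\dots,W_j$ the pivots visited after~$V$. We claim that
$j-q<s$. The claim gives $\size(W_j)\leq\size(V)+2h^2(s-1)$, with
$\size(V)\leq\size(T,U)$. Together with~\eqref{eq-anch}, it follows
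that
\begin{equation}\label{eq-total}
 z+3h^2\leq\size(T,U)+2h^2(s+1)\leq\size(T,U)+3h^2s\,,
\end{equation}
which proves the proposition.

Suppose then that $j-q\geq s$. As the walk continues from $V$, this
term is not a variable. Cut its tree at depth $d$: replace each subtree
at depth $d$, and each variable at a smaller depth, by a separate
variable. This shows that
\begin{equation}\label{eq-cut}
\parbox{.82\linewidth}{$V=G\sigma$, where $G$ is not a variable, has at
most $n$ variables and size at most $(n+1)h$, and each variable $y$ for
which $y\sigma$ is not a variable occurs in $G$ only at depth at
least~$d$.}
\end{equation}
Write $G=A(x_1,\dots,x_r)\rho$. The arguments of $V$ are in $S$, so the
walk never moves to them after~$V$. By lifting, for $1\leq t\leq s$ we
have $W_{q+t}=G_t\sigma$, where $G_t=F_t\rho$ and $F_t$ is not a
variable. The term $G_t$ is obtained from $G$ by a walk of at most $t$
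legs, so $\vars(G_t)\subseteq\vars(G)$ and
$\size(G_t)\leq(n+1)h+2h^2t$.

Since $F_t$ is not a variable, the variables $y$ of~\eqref{eq-cut}
occur in $G_t$ only at depth at least~$d$. A transition lowers the
least depth of a variable by at most one, and the other variables are
mapped by $\sigma$ to terms without transitions. Hence every path of at
most $d$ transitions from $G_t\sigma$ is the image of a path
from~$G_t$. Therefore $P_{q+t}$ is the image under $\sigma$ of a pair
anchored at~$G_t$. This pair uses only variables of $G$, and
by~\eqref{eq-anch} its size is at most
\[
 (n+1)h+2h^2t+h^2\leq ct\leq s_0t\,.
\]
For $s_0\leq t\leq s$, these pairs contradict Lemma~\ref{lem-chain}.
\end{proof}

\section{Complexity Upper Bounds}\label{sec-upb}

\subsection{Fast-Growing Complexity}
The \emph{fast-growing functions} are defined by
\[
 f_0(y)=y+1\,,\qquad f_{i+1}(y)=f_i^{\,y+1}(y)\,,\qquad
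 f_\omega(y)=f_{y+1}(y)\,,
\]
where exponents denote iteration. The value $f_i(y)$ exceeds $y$ and is
monotone in both $i$ and~$y$. For $3\leq\alpha\leq\omega$, the class
$\FF\alpha$ of~\cite{sch16} contains every problem decidable in time
$O(f_\alpha(p(N)))$, where $N$ is the input length and $p$ is
elementary, and $\ACK=\FF\omega$. This is all we need to know about
these classes.

For $y\geq1$ we have $f_2(y)=2^{y+1}(y+1)-1\geq\max\{6y,2^y\}$. Hence
$f_2^2(y)\geq2^{6y}\geq(2y)^6$, and
\begin{equation}\label{eq-g}
 5g(2y)\leq f_2^4(y)\,.
\end{equation}

\subsection{Existence of Clear Ladders}
The next lemma uses nothing about grammars except the
count~\eqref{eq-count}.

\begin{lemma}\label{lem-ladder}
For all $r\geq0$ and $s\geq c$, there is a ladder $s_0,\dots,s_r$ with
$s_0=s$ that is clear below $g(s_r)$ and satisfies
$g(s_r)\leq f_{r+2}(5g(s))$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. To pass from $r$ to $r+1$, let
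$y_j=f_{r+2}^{\,5j}(s)$. By~\eqref{eq-count}, one of the $g(s)$
disjoint intervals $[y_j,y_{j+1})$ with $0\leq j<g(s)$ misses
$\Lev(s^2)$. For this $j$, the induction hypothesis gives a ladder
$s_1,\dots,s_{r+1}$ with $s_1=2y_j$ that is clear below $g(s_{r+1})$,
and by~\eqref{eq-g},
\[
 g(s_{r+1})\leq f_{r+2}(5g(2y_j))\leq f_{r+2}^{\,5}(y_j)=y_{j+1}\,.
\]
Thus $[s_1/2,g(s_{r+1}))$ misses $\Lev(s^2)$, and we may prepend
$s_0=s$. Finally,
$y_{j+1}\leq f_{r+2}^{\,5g(s)}(s)\leq f_{r+3}(5g(s))$.
\end{proof}

\subsection{Final Bound}
A ladder that is clear that far is clear all the way.

\begin{theorem}\label{th-el}
If $T\nsim U$ and $s\geq\max\{c,\size(T,U)\}$, then
$\el(T,U)<f_{n+3}(5g(s))$.
\end{theorem}
\begin{proof}
Take the ladder $s=s_0,\dots,s_{n+1}$ given by Lemma~\ref{lem-ladder}.
We claim that, for every $i\leq n$, all elements of $\Lev(s_i^2)$ are
below $s_{i+1}/2$. The case $i=0$ then gives
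$\el(T,U)<s_1\leq g(s_{n+1})\leq f_{n+3}(5g(s))$.

Suppose not, and let $k$ be the least number such that
$k\in\Lev(s_i^2)$ and $k\geq s_{i+1}/2$ for some $i\leq n$. By
minimality, the ladder is clear below~$k$. Since $s_i$ and $c$ are at
most $s_{n+1}/2$, Proposition~\ref{prop-fill} yields
\[
 [0,k]\subseteq\Lev(s_i^2+c\,s_{n+1})\subseteq\Lev(s_{n+1}^2)\,.
\]
By~\eqref{eq-count}, $k<g(s_{n+1})$. This is impossible, as the ladder
is clear below $g(s_{n+1})$.
\end{proof}

\begin{theorem}\label{th-upb}
Bisimilarity of first-order grammars belongs to \ACK. For fixed $n$, it
belongs to $\FF{n+3}$, and hence to $\FF{n+4}$.
\end{theorem}
\begin{proof}
Let $N$ be the input length, $y=5g(c+N)$, and $k=f_{n+3}(y)$. By
Theorem~\ref{th-el}, $T\sim U$ if and only if $T\sim_kU$. The number
$y$ is computable in time elementary in $N$, and $k$ is then computed
in time polynomial in $k$ by unfolding its definition. We decide
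$T\sim_kU$ by recursion on~$k$. The recursion tree has depth $k$ and
degree $O(|\R|^2)$, and its pairs have size at most $N+2kb$, so this
takes time $2^{k^{O(1)}}$.

For $j\geq3$ we have $f_j(y+1)\geq f_{j-1}(f_j(y))\geq2^{f_j(y)}$.
Hence, once $y$ is known, the running time is $O(f_{n+3}(y+2))$. As
$n\leq y$, it is also $O(f_\omega(y+2))$.
\end{proof}

The problem is \ACK-hard under polynomial-time
reductions~\cite{janhard}, so it is \ACK-complete.

\section{Pushdown Processes}\label{sec-pda}

Weak bisimilarity of pushdown systems whose silent steps are
deterministic reduces in polynomial time to bisimilarity of first-order
grammars~\cite[Sec.~6]{js19}, and is therefore in \ACK\ as well. We
show here how to recover the finer bound of~\cite[Cor.~10]{js19} for
systems without silent steps.

A \emph{real-time pushdown system} has states $Q=\{q_1,\dots,q_m\}$, a
stack alphabet $\Gamma$, and rules $pY\step aq\gamma$ with $p,q\in Q$,
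$Y\in\Gamma$, and $\gamma\in\Gamma^*$. Its usual translation has an
$m$-ary nonterminal $[qY]$ for each $q$ and $Y$, and a constant $\bot$
without rules. Define
\[
 \langle q_i\rangle=x_i\,,\qquad
 \langle qY\gamma\rangle=
 [qY](\langle q_1\gamma\rangle,\dots,\langle q_m\gamma\rangle)\,.
\]
Each rule $pY\step aq\gamma$ becomes
$\langle pY\rangle\step a\langle q\gamma\rangle$, so that
$|\gamma|\leq b$. A configuration $q\gamma$ is then bisimilar to the
term $\langle q\gamma\rangle$ with all its variables replaced
by~$\bot$.

\begin{corollary}\label{cor-pds}
Bisimilarity of real-time pushdown systems with a fixed number $|Q|$ of
states belongs to $\FF{|Q|+3}$.
\end{corollary}
\begin{proof}
It suffices to prove Proposition~\ref{prop-fill} for these grammars
with $n=m$ in~\eqref{eq-cst}. We must do so for arbitrary terms $T,U$,
since the proof of Theorem~\ref{th-el} also considers terms that encode
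no configuration. The value of $n$ only matters for~\eqref{eq-cut}.

Enlarge $S$ with all the terms $\langle q\gamma\rangle\rho$ such that
$|\gamma|\leq d+b$ and $x_1\rho,\dots,x_m\rho$ are subterms of $T$
or~$U$. This set is still closed under subterms. Its elements have size
at most $\size(T,U)+m(d+b)\leq\size(T,U)+h^2$, and the extra $h^2$
in~\eqref{eq-total} is harmless as $c\geq4h^2$.

The walk leaves $S$ by a transition from~$V$. So
$V=\langle q\gamma\rangle\rho$ for some $\rho$ as above and
$\gamma\neq\varepsilon$, and the next term is
$\langle q'\gamma'\rangle\rho$ with $|\gamma'|\leq|\gamma|+b$. As this
term is not in $S$, we have $|\gamma|>d$. Then~\eqref{eq-cut} holds
with $G=\langle q\gamma_0\rangle$, where $\gamma_0$ is the prefix of
$\gamma$ of length~$d$: this term has $m$ variables, all at depth $d$,
and size at most $1+md$.
\end{proof}

\section{Concluding Remarks}\label{sec-concl}

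All the non-elementary growth in our proof comes from
Lemma~\ref{lem-ladder}, where each of the $n+1$ rungs costs one step in
the fast-growing hierarchy. Counting has a price: for a fixed grammar,
Proposition~\ref{prop-fill} and the ladder of Theorem~\ref{th-el} with
$s=c$ bound finite levels by an exponential in the size of the terms,
where~\cite[Thm.~7]{jan21} obtains a quadratic bound. This makes no
difference to Theorem~\ref{th-upb}. The argument also makes no use of
determinism, and so it does not recover Stirling's primitive-recursive
bound for deterministic pushdown automata~\cite{sti02}.

\end{document}
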